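\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\st}{\mathrm{start}}

\begin{document}
\title{The Complexity of Indexing Non-Elastic Founder Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider indexing a founder graph $G=(V,E,\ell)$ for exact matching of a query string $Q$. Equi, Norri, Alanko, Cazaux, Tomescu and M\"akinen proved that, under the Orthogonal Vectors Hypothesis (OVH), no polynomial-time index for \emph{elastic} founder graphs has query time $O(|Q|+|E|^\delta|Q|^\beta)$ with $\delta+\beta<2$. They obtained fast indexes by requiring the graph to be (semi-)repeat-free, and asked whether the lower bound extends to non-elastic graphs.

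We show that it does not. Every non-elastic founder graph, with arbitrary repeats, block heights and label lengths, can be indexed in polynomial time so that all columns where $Q$ starts are found in expected time
$O\bigl(|Q|+|E|\sqrt{\min(|E|,|Q|)}\,\log^{O(1)}|Q|\bigr)$.
Thus every pair of positive exponents with $\delta\ge1$ and $\delta+\beta>3/2$ is attainable. For combinatorial indexes that list or count the starting columns, this region is tight up to its boundary: $\delta<1$ contradicts OVH, and $\delta+\beta<3/2$ contradicts the Boolean Matrix Multiplication Hypothesis. Finally, we show that unrestricted algorithms attain $\delta=1$ with some $\beta<1/2$.
\end{abstract}

\section{Introduction}

A multiple sequence alignment (MSA) can be turned into a graph by cutting its columns into segments. The distinct strings of a segment become the nodes of a block, and two nodes are joined if they follow each other in some row. The paths of this \emph{founder graph} spell the rows and their recombinations. When the alignment has gaps, the labels in a block may differ in length, and the graph is called \emph{elastic}.

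Equi et al.~\cite{Equi} gave indexes with linear query time for founder graphs that are repeat-free or semi-repeat-free, and Rizzo et al.~\cite{Rizzo} reduced their size. The need for such a restriction is explained by a hardness theorem \cite[Theorem~7]{Equi}: under OVH, elastic founder graphs cannot be indexed in polynomial time for queries in $O(|Q|+|E|^\delta|Q|^\beta)$ time if $\delta+\beta<2$. Extending this theorem to non-elastic graphs was left open.

Later work has concentrated on special cases. Ascone et al.~\cite{Ascone} gave subquadratic algorithms for the case where all blocks have the same width. For \emph{generalized degenerate strings}, where consecutive blocks are fully connected, Gabory~\cite{Gabory} gave an $\tO(N\sqrt{|Q|})$ time algorithm, $N$ being the total label length. He also gave an index with $O(b|Q|)$ query time for $b$ blocks, and a combinatorial lower bound in terms of $b$ and $|Q|$. He asked whether $\tO(N\sqrt{|Q|})$ is optimal, and noted that no subquadratic algorithm was known for founder graphs. A reduction of Gibney~\cite{Gibney} rules out query time $b^{1-\epsilon}|Q|^{O(1)}$ for these strings under OVH.

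We index every non-elastic founder graph in polynomial time for queries in expected time
\[
O\Bigl(|Q|+|E|\sqrt{\min(|E|,|Q|)}\,\log^{O(1)}|Q|\Bigr)
\]
(Theorem~\ref{thm:main}). The result is unconditional, the answers are always correct, and the label lengths do not appear in the bound. We also prove a matching conditional lower bound for combinatorial indexes that count or list the starting columns (Theorem~\ref{thm:bmm}). For such indexes the threshold for $\delta+\beta$ is therefore $3/2$. As usual in string matching, \emph{combinatorial} permits fast polynomial arithmetic and excludes fast matrix multiplication. The restriction is needed: with a recent algorithm for Hamming distances~\cite{Ham}, our index goes polynomially below the threshold (Theorem~\ref{thm:alg}). The same arguments give $\tO((N+|E|)|Q|^{1/2-\epsilon})$ time without an index.

In a non-elastic graph, matching amounts to counting, for each placement of $Q$, the edges that agree with it. When $Q$ is placed over more than $|Q|$ edges, this can be done with the technique of Abrahamson~\cite{Abr}, which also underlies~\cite{Gabory}. The difficult case is that of $m\ll|Q|$ edges with long labels. There we can afford only $\tO(m^{3/2})$ time, which may be too little for a single convolution of length $|Q|$. We use a locally consistent parsing to select $\tO(m)$ positions of $Q$ and $\tO(m)$ placements. We then show that the sumsets arising from them have total size $\tO(m^{3/2})$, so that sparse convolutions suffice.

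Section~\ref{sec:def} gives the definitions and tools. Section~\ref{sec:index} describes the index and handles regions with many edges, and Section~\ref{sec:sparse} handles regions with few edges. Section~\ref{sec:hard} proves the lower bounds. Section~\ref{sec:ham} makes the connection to Hamming distances, and Section~\ref{sec:disc} lists what remains open.

\section{Definitions and basic tools}\label{sec:def}

\subsection{Strings}

The query $Q$ has length $q\ge2$. Letters are numbered from $0$, and the \emph{positions} $0,\dots,q$ are the points before, between and after them. The fragment $Q[i..j)$ lies between positions $i$ and $j$, and it \emph{crosses} $z$ if $i<z<j$. We use the word RAM with an integer alphabet of size at most $N$. For sets of integers, $Z+C=\{z+c: z\in Z,\ c\in C\}$. Except in Section~\ref{sec:hard} and Corollary~\ref{cor:online}, $\tO$ hides only factors polylogarithmic in $q$.

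\subsection{Founder graphs}

\begin{definition}
A (non-elastic) \emph{founder graph} $G=(V,E,\ell)$ has its nodes partitioned into blocks $V^1,\dots,V^b$. The labels in a block are distinct non-empty strings of equal length. Every edge goes from some $V^j$ to $V^{j+1}$, and every node lies on a path from $V^1$ to $V^b$.
\end{definition}

These are exactly the graphs induced by segmentations of gapless MSAs. We assume $b\ge2$, as a suffix tree handles a single block. Let $N=\sum_v|\ell(v)|$. Block $V^j$ occupies the columns $[x_j,x_{j+1})$, where $x_1=0$ and $x_{b+1}=n$.

The edges from $V^j$ to $V^{j+1}$ form a \emph{layer}. Such an edge $e=(u,v)$ has label $\ell(e)=\ell(u)\ell(v)$, length $|e|=|\ell(e)|$ and start $x(e)=x_j$. The \emph{span} of $e$, and of its layer, is $[x_j,x_{j+2})$. A \emph{factor} is a non-empty substring of an edge label.

A shift $c\in[0,n-q]$ is a \emph{match} if some path spells $Q$ in the columns $[c,c+q)$. The set of matches is $\Occ(Q)$. Edge $e$ is \emph{hit} at $c$ if $\ell(e)$ occurs in $Q$ at position $x(e)-c$. Let $h(c)$ be the number of edges hit at $c$.

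\begin{lemma}[Characterization]\label{lem:char}
Suppose $[c,c+q)\subseteq[0,n)$ meets at least two blocks. Then $c$ is a match if and only if every layer whose two blocks both meet $[c,c+q)$ has an edge that agrees with $Q$, placed at $c$, on their common columns.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, choose such an edge in each of these layers. A block shared by two of the layers lies inside $[c,c+q)$, so the two chosen edges have endpoints there with the same label. Labels in a block are distinct, so the chosen edges form a path.
\end{proof}

A layer has at most one hit edge. Hence the layers with span inside $[c,c+q)$ all satisfy the condition exactly when $h(c)$ equals their number. At most two other layers remain to be tested, and we call them the \emph{end layers}.

\begin{definition}
For $\delta,\beta>0$, a \emph{$(\delta,\beta)$-index} is built in time polynomial in $N+|E|$ and answers a query in time $O(q+|E|^\delta q^\beta)$. Both bounds may hold in expectation. The index may \emph{list} $\Occ(Q)$, \emph{count} it, or \emph{decide} whether it is empty.
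\end{definition}

\subsection{Basic tools}

Fix a prime $p\in(8q,16q]$ and a generator $\omega$ of $\mathbb F_p^*$. The next two lemmas are known tools of sparse pattern matching. The problem in the second was solved by Cardoze and Schulman~\cite{CS} and by Cole and Hariharan~\cite{CH}, and deterministically by Fischer~\cite{Fischer}. We include short proofs based on the interpolation and scaling ideas of that literature.

\begin{lemma}\label{lem:eval}
Let $Z,C,S$ be non-empty sets of non-negative integers with $Z+C\subseteq S\subseteq[0,8q)$, and let $f:S\to\mathbb F_p$. The sums $\sum_{z\in Z}f(z+c)$, for all $c\in C$, can be computed in $\tO(|S|)$ time.
\end{lemma}
\begin{proof}
Interpolate $P(X)=\sum_{k<|S|}P_kX^k$ with $P(\omega^y)=f(y)$ for $y\in S$. Compute $\pi_k=\sum_{z\in Z}\omega^{kz}$ for $k<|S|$ as the coefficients of the series $\sum_{z\in Z}1/(1-\omega^zX)$. The sum for $c$ is the value of $\sum_kP_k\pi_kX^k$ at $\omega^c$. As $|Z|,|C|\le|S|$, fast polynomial arithmetic~\cite{GG} performs each step in $\tO(|S|)$ time.
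\end{proof}

\begin{lemma}\label{lem:const}
Given non-empty $Z\subseteq[0,q]$ and $Y\subseteq[0,2q]$, the set $\{c\in[0,q):Z+c\subseteq Y\}$ can be computed in $\tO(|Z|+|Y|)$ time.
\end{lemma}
\begin{proof}
Let $C_M$ be the set of $c\in[0,M)$ for which $Z+c\subseteq Y$ holds modulo $M$. Then $C_1=\{0\}$ and $C_{2M}\subseteq D:=C_M+\{0,M\}$. Moreover,
\[
(Z\bmod 2M)+D\subseteq(Y\bmod M)+\{0,M,2M,3M\}.
\]
Apply Lemma~\ref{lem:eval} with $f(y)=0$ if $y\bmod 2M\in Y\bmod 2M$, and $f(y)=1$ otherwise. The elements of $D$ with sum zero form $C_{2M}$. Double $M$ until $C_M$ is empty or $M>2q$. In the latter case no sum $z+c$ with $c<q$ wraps around.
\end{proof}

We also use two-dimensional range trees~\cite{Bentley}. For $k$ points, a range tree provides \emph{canonical sets} of total size $O(k\log^2k)$. The points in any axis-parallel rectangle form a disjoint union of $O(\log^2k)$ canonical sets, found in $O(\log^2k)$ time. We build the tree on distinct points, so coinciding points belong to the same canonical sets.

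\subsection{Locally consistent parsing}

We use recompression~\cite{Jez} in the randomized form of Gawrychowski et al.~\cite{GKKLS}. A string is rewritten in rounds $1,2,\dots$, each of which partitions the current sequence of symbols into \emph{groups}.
\begin{itemize}
\item In an odd round, the groups are the maximal runs of equal symbols.
\item In an even round, every distinct symbol receives a fresh random bit. Adjacent symbols with bits $0,1$, in this order, form a group. All other groups are singletons.
\end{itemize}
Each group of at least two symbols is replaced by a new symbol determined by its content and the round. All strings use the same bits, which are drawn when first needed and stored in hash tables.

Adjacent symbols differ after an odd round, so the next round merges each adjacent pair with probability $1/4$. Thus two rounds multiply the expectation of the length minus one by at most $3/4$. Parsing $S$ therefore takes expected $O(|S|)$ time, and
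\begin{equation}\label{eq:tail}
\Pr[S\text{ is not a single symbol after }2t\text{ rounds}]\le|S|(3/4)^t .
\end{equation}
Let $L$ be one plus the largest number of rounds needed by the strings under consideration.

We call the nodes of the parse tree of $Q$ \emph{vertices}. An internal vertex is a \emph{pair vertex} with two children, or a \emph{run vertex} whose children all have the same symbol. A root-to-leaf path has at most $L$ vertices. Vertex $\nu$ spells a fragment $\str(\nu)$ of length $|\nu|$ starting at $\st(\nu)$, and its symbol determines its subtree. The positions between consecutive children of $\nu$ are its \emph{splits}. Each position $0<z<q$ is a split of exactly one vertex, denoted $\own(z)$.

The \emph{popped sequence}~\cite{GKKLS,I} of a string $S$ with $|S|\ge2$ is defined as follows. Let $S_0=S$. While $S_{t-1}$ is non-empty, partition it into the groups of round $t$, \emph{pop} (remove) the first and the last group, and rewrite the others to obtain $S_t$. A group popped in an odd round is one \emph{popped run}. In an even round, each popped symbol is a popped run by itself.

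The popped runs tile $S$. We write one as $(o,A,r)$ if it starts at offset $o$ and has $r$ symbols, called \emph{copies}, each spelling $A$. The leftmost copy in $S$ is a single letter.

\begin{lemma}\label{lem:pop}
String $S$ has at most $4L$ popped runs. In every occurrence of $S$ in $Q$, each copy is a vertex, and the copies of a popped run with $r\ge2$ are consecutive children of a run vertex.
\end{lemma}
\begin{proof}
Whether two adjacent symbols share a group depends only on these symbols. By induction, $S_t$ therefore appears contiguously, at the corresponding place, in the sequence obtained from $Q$ after $t$ rounds. Hence popped symbols are vertices, and a popped run with $r\ge2$ lies within one group of an odd round. Taking $Q=S$ shows that popping ends within $L$ rounds, each of which pops at most four runs.
\end{proof}

The \emph{cuts} of $S$ are the offset $1$ and the endpoints of its popped runs. A \emph{piece} of $S$ is a fragment that is the first copy of a popped run or has cuts at both ends. We write it as $(o,A)$, where $o$ is its offset and $A$ its string. There are $O(L)$ cuts and $O(L^2)$ pieces.

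\begin{lemma}\label{lem:key}
Let $S$, $|S|\ge2$, occur in $Q$ at $i$, and let $\nu$ be the lowest vertex containing this occurrence.
\begin{enumerate}[(1)]
\item Each $z\in[i,i+|S|]$ with $0<z<q$ satisfies one of the following:
 \begin{enumerate}[(a)]
 \item $z-i$ is a cut;
 \item $z$ separates two copies of one popped run, whose copies are children of the run vertex $\own(z)$;
 \item some copy is $\own(z)$ or an ancestor of it.
 \end{enumerate}
\item If the occurrence crosses exactly one split $z$ of $\nu$, then $z-i$ is a cut.
\item If it crosses at least two, then $\nu$ is a run vertex, and $S$ has a piece $(o,A)$ such that a child of $\nu$ spells $A$ and starts at $i+o$.
\end{enumerate}
\end{lemma}
\begin{proof}
Position $z$ is an endpoint of a popped run, lies between two of its copies, or lies strictly inside a copy. By Lemma~\ref{lem:pop}, this gives (1).

For a crossed split of $\nu$, case (c) is impossible, since no copy is all of $S$. If case (b) holds in (2), the occurrence consists of exactly the two children next to $z$. The first of them is a letter, so $z-i=1$ is a cut.

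For (3), take two consecutive crossed splits. If both satisfy (a), the child between them is a piece. Otherwise one satisfies (b), and we take the first copy of that popped run.
\end{proof}

\section{Indexing non-elastic founder graphs}\label{sec:index}

\subsection{Preprocessing}

There are polynomially many factors, and we give each an identifier. The following data can all be computed in polynomial time by direct methods.

\begin{enumerate}[(T1)]
\item A suffix tree of the edge labels, with constant-time access to children, and a table of the identifiers of all fragments of edge labels.
\item The lexicographic and colexicographic rank of every factor, and the rank intervals of the factors having it as a prefix or as a suffix, respectively.
\item The block of every column. For every layer, factor and column, whether some edge of the layer contains that factor starting at that column.
\item The popped runs, cuts and pieces of every edge label. For each piece $(o,A)$ of $\ell(e)$, whether $\ell(e)$ has period $|A|$. For each $q\le n$, the values $p$ and $\omega$.
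\item The list $\Occ(Q)$ and its size for every \emph{simple} string $Q$ of length at most $n$. A string is simple if it equals $PMS$, where $P$ and $S$ are factors and $M$ is a substring of a power of a factor. Any part may be empty. The table is addressed by $P$, $S$, that factor, and the offset and length of $M$.
\item Two counts for every factor $A$ and all $k,y\in[0,n]$. Lay the two-sided infinite repetition of $A$ over the columns, with a copy starting at $y$, and consider the edges $e$ with $|e|\le k$ that agree with it. Then $\Phi^-(A,k,y)$ counts those with $x(e)<y$, and $\Phi^+(A,k,y)$ counts those with $x(e)+|e|\le y$.
\end{enumerate}

Suppose $Q[z..z')=A^R$ and $k\le z'-z$. The number of edges of length at most $k$ that are hit at $c$ inside this fragment is
\begin{equation}\label{eq:phi}
\Phi^+(A,k,z'+c)-\Phi^-(A,k,z+c).
\end{equation}
Indeed, both terms refer to the same repetition, and an edge of length at most $k$ that starts before $z+c$ ends before $z'+c$.

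\subsection{Reading the query}

Assume that $q\le n$ and that every letter of $Q$ is a factor, as otherwise there is no match. In $O(q)$ time we compute the matching statistics~\cite{Gusfield} of $Q$ against (T1), and from them the longest factor starting, and ending, at each position. Afterwards we can test in constant time whether a fragment of $Q$ is a factor, and identify its longest prefix and suffix that are factors. By (T3), the test of Lemma~\ref{lem:char} then takes constant time once $h(c)$ is known.

Next we parse $Q$. A vertex is \emph{known} if it spells a factor, or if it is a run vertex whose children spell a factor. Leaves are known, and so are the descendants of known vertices. The maximal known vertices are called \emph{phrases}. They tile $Q$, and the boundaries between them are exactly the splits of unknown vertices.

Let $Q[0..a)$ and $Q[a'..q)$ be the longest prefix and suffix of $Q$ that are factors. Let $Z_0$ be the set of phrase boundaries in $[a,a']$. If $a\ge a'$, then $Q$ is a concatenation of at most two factors. If $a<a'$ and $Z_0=\emptyset$, then $Q[a..a')$ lies inside one phrase. In both cases $Q$ is simple, and we return a pointer to the list in (T5). From now on, $a<a'$ and $Z_0\ne\emptyset$.

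\begin{lemma}\label{lem:ends}
At most $2L$ phrase boundaries lie outside $Z_0$. If $c$ is a match and $z\in[a,a']$, then $x(e)\le z+c\le x(e)+|e|$ for some edge $e$ hit at $c$.
\end{lemma}
\begin{proof}
A phrase inside $Q[0..a)$ spells a factor. Its parent is unknown, so the parent is a pair vertex that extends beyond $a$. The phrase is thus the left child of an ancestor of the leaf $Q[a]$, and there are at most $L$ such phrases. The suffix is symmetric.

A match meets blocks $V^j,\dots,V^{j'}$ with $j'\ge j+4$, since $Q$ is not a concatenation of at most two factors. The spans of its hit edges therefore cover $V^{j+1},\dots,V^{j'-1}$. The parts of $Q$ in $V^j$ and $V^{j'}$ are factors, so $x_{j+1}-c\le a$ and $a'\le x_{j'}-c$.
\end{proof}

\subsection{Windows}

The $i$-th \emph{window} consists of the shifts in $[iq,(i+1)q)$ and the set $E_W$ of edges with span inside $[iq,(i+2)q)$. An edge hit at one of these shifts belongs to $E_W$. Each edge belongs to at most two windows, and a window without edges has no match. One scan of $E$ lists the other windows.

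We fix a window, write $m=|E_W|$, and measure columns and shifts from $iq$. Tables are still accessed with absolute columns.

\begin{lemma}\label{lem:dense}
The matches in a window can be found in $\tO((m+q)\sqrt q)$ time.
\end{lemma}
\begin{proof}
Sort the positions $0,\dots,q-1$ by the lexicographic rank of the longest factor starting there. The occurrences of each $\ell(e)$ form an interval $I_e$ in this order, found by binary search using (T2). Then $h(c)$ counts the pairs $(e,i)$ with $i\in I_e$ and $x(e)-i=c$.

Cut the order into buckets of $\lceil\sqrt q\rceil$ positions. Each $I_e$ consists of whole buckets and $O(\sqrt q)$ further positions, and we enumerate the latter. For each bucket, one convolution of length $O(q)$ counts the pairs formed by its positions and the edges whose interval contains it. Finally, apply Lemma~\ref{lem:char} to every shift that meets at least two blocks.
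\end{proof}

\section{Windows with few edges}\label{sec:sparse}

We now handle a window with $m\le q$ in expected $\tO(m^{3/2})$ time. Here $L$ refers to $Q$ and the labels of $E_W$. These are at most $q+1$ strings of length at most $2q$, so (\ref{eq:tail}) gives $\mathbb E[L^k]=O(\log^kq)$ for every fixed $k$. We may therefore let $\tO$ hide powers of $L$. Given the parsing, the algorithm is deterministic.

Put $g=\lceil\sqrt m\rceil$. A factor is \emph{popular} if it is the string of more than $g$ pieces, counted over all edges of $E_W$. There are $\tO(m)$ pieces, hence $\tO(g)$ popular factors. We sort the pieces and the popped runs by their strings. A string that is not popular is repeated by at most $g$ popped runs.

\subsection{Candidates}

Let
\[
Y=\{x(e)+o: e\in E_W,\ o\text{ is a cut of }\ell(e)\},\qquad |Y|=\tO(m).
\]

\begin{lemma}\label{lem:cand}
Every match $c$ in the window satisfies $Z_0+c\subseteq Y$.
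\end{lemma}
\begin{proof}
For $z\in Z_0$, apply Lemma~\ref{lem:key}(1) to the edge given by Lemma~\ref{lem:ends}. In cases (b) and (c) the vertex $\own(z)$ would be known. So (a) holds.
\end{proof}

If $|Z_0|>|Y|$, there is no match. Otherwise Lemma~\ref{lem:const} computes, in $\tO(m)$ time, the set $C$ of shifts in the window that satisfy $Z_0+c\subseteq Y$ and place $Q$ within the graph. We call them \emph{candidates}. Since $Z_0\ne\emptyset$, we have $|C|\le|Y|$. Later steps delete only non-matches from $C$, and we stop if it becomes empty.

\subsection{Cutting the parse tree}

A phrase is \emph{inner} if both its endpoints are in $Z_0$. Put $K=\lceil4Lg|Y|/|C|\rceil$. The \emph{direct} phrases are the $O(L)$ phrases that are not inner, together with the $K$ longest inner phrases (all of them, if there are fewer). There are $\tO(mg)$ pairs of a direct phrase and a candidate.

Suppose some phrase is not direct, and let $\Lambda$ be the length of the shortest direct inner phrase. All non-direct phrases have length at most $\Lambda$. Furthermore,
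\begin{equation}\label{eq:spread}
\text{any $\Lambda$ consecutive integers contain at most }\frac{|Y|}{K}\le\frac{|C|}{4Lg}\text{ candidates.}
\end{equation}
To see this, add these candidates to the starts of the $K$ direct inner phrases. The starts are at least $\Lambda$ apart, so all sums are distinct, and they all lie in $Y$.

We descend from each non-direct phrase. A visited vertex is \emph{frozen} if it is a leaf, if it spells a popular factor, or if it is a run vertex whose children spell a popular factor. Otherwise it is \emph{open}, and we visit its children. This decision depends only on the symbol of the vertex. Let $Z$ be the set of splits of open vertices. Then $Z\subseteq[a,a']\setminus Z_0$, and the endpoints of frozen vertices lie in $Z\cup Z_0$.

A match need not map $Z$ into $Y$, so we now describe the exceptions. The \emph{chain} of $z\in Z$ consists of $\own(z)$, its ancestors within its phrase, and, if $\own(z)$ is a run vertex, its child starting at $z$. A chain has at most $L$ vertices, and none of them spells a popular factor.

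For a vertex $\rho$, let $R(\rho)$ be the number of children of its parent if the parent is an open run vertex, and $1$ otherwise. Take a vertex $\rho$ in the chain of $z$, an edge $e\in E_W$, and a popped run $(o,A,r)$ of $\ell(e)$ with $A=\str(\rho)$ and $r\le R(\rho)$. They define the \emph{exceptional progression}
\begin{equation}\label{eq:prog}
\{\,x(e)+o+t|A|+z-\st(\rho): 0\le t<r\,\}.
\end{equation}
Position $z$ has at most $Lg$ such progressions. Each lies within $\Lambda$ consecutive integers, because $r|A|\le R(\rho)|\rho|\le\Lambda$. Let $X(z)\subseteq[0,2q]$ be their union.

\begin{lemma}\label{lem:exc}
If $c$ is a match in the window and $z\in Z$, then $z+c\in Y\cup X(z)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:key}(1) to the edge given by Lemma~\ref{lem:ends}. In case (a), $z+c\in Y$. In case (b), let $\rho$ be the copy starting at $z$. In case (c), let $\rho$ be the copy containing $\own(z)$; it spells a factor, so it lies within the phrase. In both cases $\rho$ is in the chain of $z$.

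If its popped run has $r\ge2$ copies, then by Lemma~\ref{lem:pop} its parent is a run vertex with at least $r$ children. This parent is known, so it lies within the phrase. It is $\own(z)$ or an ancestor of it, so it is open. Hence $r\le R(\rho)$ in all cases, and $z+c$ belongs to (\ref{eq:prog}).
\end{proof}

\begin{lemma}\label{lem:small}
In $\tO(mg)$ time we can delete non-matches from $C$ so that either $C$ is empty or the construction above, applied to the new $C$, gives $|Z|\le4|Y|$.
\end{lemma}
\begin{proof}
Run the descent, stopping as soon as more than $4|Y|$ splits are found. Every open vertex has a split, so this takes $\tO(m)$ time. If the descent is stopped, let $Z'$ consist of $4|Y|$ of these splits.

Give every candidate a counter. For each $z\in Z'$ and each of its exceptional progressions, increment the counter of every $c$ for which $z+c$ lies between the least and the greatest element of the progression, inclusive. This is a range update on the sorted list $C$, so all counters are obtained in $\tO(mg)$ time. By (\ref{eq:spread}), their sum is at most
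\[
4|Y|\cdot Lg\cdot\frac{|C|}{4Lg}=|Y||C|.
\]

A shift maps at most $|Y|$ elements of $Z'$ into $Y$. By Lemma~\ref{lem:exc}, the counter of a match is therefore at least $3|Y|$. Delete the candidates with smaller counters. At most $|C|/3$ remain. Now recompute $K$ and the direct phrases, and repeat. There are $O(\log q)$ repetitions.
\end{proof}

From here on, the direct phrases, the frozen vertices and $Z$ are fixed, even if $C$ shrinks further. We have $|Z\cup Z_0|=\tO(m)$, so there are $\tO(m)$ frozen vertices.

\subsection{Sums over uniform sets}

A set $\Gamma\subseteq Z\cup Z_0$ is \emph{uniform} if, for $z\in Z$, membership in $\Gamma$ depends only on the symbol of $\own(z)$. Although a single set $X(z)$ can be large, the exceptions of a uniform set are few in total.

\begin{lemma}\label{lem:uniform}
Let $\Gamma$ be non-empty and uniform, and let $f$ be an integer function on columns that can be evaluated in $\tO(1)$ time. In $\tO(m+g|\Gamma|)$ time we can delete some non-matches from $C$ and compute $\sum_{z\in\Gamma}f(z+c)\bmod p$ for all remaining candidates $c$.
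\end{lemma}
\begin{proof}
Let $Y_\Gamma=Y\cup\bigcup_{z\in\Gamma\cap Z}X(z)$. For a vertex $\rho$, put
\[
\Gamma(\rho)=\{z-\st(\rho): z\in\Gamma\cap Z,\ \rho\text{ is in the chain of }z\}.
\]
Then $\sum_\rho|\Gamma(\rho)|\le L|\Gamma|$. Through (\ref{eq:prog}), vertex $\rho$ contributes at most $gR(\rho)|\Gamma(\rho)|$ columns. They depend only on $\str(\rho)$, $R(\rho)$ and $\Gamma(\rho)$.

Consider the children $\rho_1,\dots,\rho_R$ of an open run vertex. They have the same symbol, so uniformity gives
\[
\Gamma(\rho_1)\subseteq\Gamma(\rho_2)=\dots=\Gamma(\rho_R).
\]
It thus suffices to generate the columns of $\rho_R$. Their number is at most $gR|\Gamma(\rho_R)|\le2g\sum_{t\ge2}|\Gamma(\rho_t)|$. Every vertex that is not such a child has $R(\rho)=1$. Hence $Y_\Gamma$ has at most $|Y|+2gL|\Gamma|$ elements and can be generated within the time bound.

By Lemmas~\ref{lem:cand} and~\ref{lem:exc}, every match satisfies $\Gamma+c\subseteq Y_\Gamma$. Delete all other candidates using Lemma~\ref{lem:const}, and apply Lemma~\ref{lem:eval} with $S=Y_\Gamma$.
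\end{proof}

We will apply this lemma to $\tO(g)$ sets of total size $\tO(m)$, at a total cost of $\tO(mg)$.

\subsection{Counting the hit edges}

\begin{lemma}\label{lem:sparse}
The matches in a window with $m\le q$ edges can be found in expected $\tO(m^{3/2})$ time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:char}, it suffices to compute $h(c)$ for the surviving candidates. As $h(c)\le q<p$, we may work modulo $p$. An occurrence of $\ell(e)$ at position $i$ of $Q$, where $e\in E_W$, contributes one to $h(x(e)-i)$. Let $\nu$ be the lowest vertex containing it. Exactly one of the following holds.
\begin{enumerate}[(A)]
\item The occurrence lies inside a direct phrase.
\item It lies inside a frozen vertex.
\item Vertex $\nu$ is unknown or open, and exactly one split of $\nu$ is crossed.
\item Vertex $\nu$ is an open run vertex, and at least two of its splits are crossed.
\end{enumerate}
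An occurrence cannot cross two splits of an unknown vertex, since a child of that run vertex would then spell a factor. We count each class in $\tO(mg)$ time.

\medskip\noindent\emph{Class (A).}
A phrase spells a power of a factor. Evaluate (\ref{eq:phi}) for each direct phrase and each candidate, with $k$ equal to the length of the phrase.

\medskip\noindent\emph{Class (B).}
Leaves contain no edge label. Every other frozen vertex $\mu$ spells a power of a popular factor, which we call its \emph{base}. The base is $\str(\mu)$ if that is popular, and the string of the children otherwise.

For each base $A$, sort its frozen vertices by length. Mark the lengths $|A|$ and $2|A|$, and the length of every $g$-th vertex in this order. Let $k(\mu)$ be the largest marked length that is at most $|\mu|$.

First we count the occurrences in $\mu$ with $|e|\le k(\mu)$. Partition the frozen vertices by the pair $(A,k(\mu))$. There are $\tO(g+m/g)=\tO(g)$ parts, and the part of a vertex depends only on its symbol. For $z\in Z$, the symbol of $\own(z)$ determines the symbols of the frozen vertices that start and end at $z$. So the left endpoints of a part form a uniform set, and so do its right endpoints. Two applications of Lemma~\ref{lem:uniform}, with $f=\Phi^-(A,k,\cdot)$ and $f=\Phi^+(A,k,\cdot)$, sum (\ref{eq:phi}) over the part.

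It remains to count the occurrences with $k(\mu)<|e|\le|\mu|$. Here $|\mu|$ is an unmarked multiple of $|A|$. Hence $\mu$ is a run vertex with children spelling $A$, and $|e|>k(\mu)\ge2|A|$. Such an occurrence crosses at least two splits of $\mu$, and $\ell(e)$ has period $|A|$. By Lemma~\ref{lem:key}(3), for some piece $(o,A)$ of $\ell(e)$, its position $i$ satisfies
\begin{equation}\label{eq:ap}
\st(\mu)\le i\le\st(\mu)+|\mu|-|e|,\qquad i+o\equiv\st(\mu)\pmod{|A|}.
\end{equation}
Conversely, if $\ell(e)$ has period $|A|$ and a piece $(o,A)$, then every $i$ satisfying (\ref{eq:ap}) is an occurrence. Keep one such piece for each triple $(e,A,o\bmod|A|)$, so that no occurrence is counted twice.

For a given piece, the vertices with base $A$ and $k(\mu)<|e|\le|\mu|$ are consecutive in the sorted order. None has a marked length, so there are fewer than $g$ of them. For each, the shifts $x(e)-i$ given by (\ref{eq:ap}) form an arithmetic progression with difference $|A|$. Adding one to these shifts is a range update on $C$ sorted by $(c\bmod|A|,c)$. We sort $C$ once per popular factor and perform $\tO(mg)$ updates in total.

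\medskip\noindent\emph{Class (C).}
We use the two-dimensional grid familiar from grammar-based indexes; see, e.g.,~\cite{CEKNP}. Let $z$ be a split of an unknown or open vertex. Take the longest factor that is a suffix of the child ending at $z$, and the longest factor that is a prefix of the child starting at $z$. The colexicographic rank of the former and the lexicographic rank of the latter define a point.

For $e\in E_W$ and a cut $0<o<|e|$, take the factors with suffix $\ell(e)[0..o)$ and those with prefix $\ell(e)[o..|e|)$. By (T2), they define a rectangle. By Lemma~\ref{lem:key}(2), the occurrences of class (C) correspond bijectively to the pairs of a split $z$ and a rectangle $(e,o)$ containing its point. Such a pair contributes to the shift $x(e)+o-z$.

At most $2L$ of these splits lie outside $Z\cup Z_0$, and we compare them with all $\tO(m)$ rectangles. For the others, build a range tree and decompose every rectangle into canonical sets. For canonical sets with at most $g$ splits, enumerate the pairs, in $\tO(mg)$ total time.

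There are $\tO(g)$ larger canonical sets, of total size $\tO(m)$. Each is uniform, because the symbol of $\own(z)$ determines the point of $z$. Apply Lemma~\ref{lem:uniform} to each, letting $f(y)$ be the number of rectangles $(e,o)$ that use this set and have $x(e)+o=y$.

\medskip\noindent\emph{Class (D).}
Open run vertices have at most $2|Z|$ children in total. Such a child $\rho$ does not spell a popular factor, so there are at most $g$ pairs of an edge $e$ and a piece $(o,\str(\rho))$ of $\ell(e)$. For each pair put $i=\st(\rho)-o$. Keep $(e,i)$ if $\ell(e)$ occurs at $i$, inside the parent of $\rho$, and crosses at least two of its splits. By Lemma~\ref{lem:key}(3), this finds every occurrence of class (D). Remove duplicates and add the contributions.
\end{proof}

\begin{theorem}\label{thm:main}
Every non-elastic founder graph can be preprocessed in expected polynomial time so that, for any query $Q$ of length $q$, the list $\Occ(Q)$ and its size are obtained in expected time
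\[
O\Bigl(q+|E|\sqrt{\min(|E|,q)}\,\log^{O(1)}q\Bigr).
\]
The answer is always correct. The list is returned by a pointer, and can be read in constant time per match.
\end{theorem}
\begin{proof}
Reading the query and listing the windows take expected $O(q+|E|)$ time. Use Lemma~\ref{lem:sparse} for windows with $m\le q$ and Lemma~\ref{lem:dense} for the others. Each window costs $\tO(m\sqrt{\min(m,q)})$ in expectation, and the values $m$ sum to at most $2|E|$.
\end{proof}

The expectation holds for each fixed query, over the random bits of both the construction and the query.

\begin{corollary}\label{cor:region}
Non-elastic founder graphs have a combinatorial listing and counting $(\delta,\beta)$-index whenever $\delta\ge1$, $\beta>0$ and $\delta+\beta>3/2$.
\end{corollary}
\begin{proof}
Let $\theta=\min(\delta-1,1/2)$. Then $|E|\sqrt{\min(|E|,q)}\le|E|^{1+\theta}q^{1/2-\theta}$, where $1+\theta\le\delta$ and $1/2-\theta<\beta$.
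\end{proof}

\section{Conditional hardness of indexing non-elastic graphs}\label{sec:hard}

OVH states that, for no $\epsilon>0$, an orthogonal pair between two sets of $n$ vectors in $\{0,1\}^d$ can be detected in $n^{2-\epsilon}\mathrm{poly}(d)$ time. The Boolean Matrix Multiplication (BMM) Hypothesis excludes combinatorial $O(n^{3-\epsilon})$ time algorithms for multiplying $n\times n$ Boolean matrices. Equivalently, it excludes such algorithms for detecting a triangle in an $n$-vertex graph~\cite{VW}. We take both hypotheses to cover randomized algorithms. In this section $n$ refers to these problems, and $\alpha\ge1$ is the exponent of the construction time of a hypothetical index.

Both reductions use a binary alphabet and fully connect consecutive blocks. Bits $0$ and $1$ are encoded as $\mathtt{0000}$ and $\mathtt{0100}$, and the \emph{marker} is $\mathtt{1110}$. In a concatenation of these words, $\mathtt{111}$ occurs only at the start of a marker. A query beginning with a marker can therefore match only at a marker.

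\subsection{The exponent of the number of edges}

The first bound is essentially Gibney's~\cite{Gibney}, with the splitting argument of~\cite{EMT}. We restate it in terms of $|E|$.

\begin{theorem}\label{thm:ov}
Under OVH, non-elastic founder graphs have no deciding $(\delta,\beta)$-index with $\delta<1$.
\end{theorem}
\begin{proof}
Represent a vector $y$ by a marker block followed by $d$ blocks. The $j$-th of them contains the code of $0$, and also the code of $1$ if $y[j]=0$. Split the first set into groups of $n^\gamma$ vectors, where $\gamma=1/(2\alpha)$, and index the concatenation of each group. This takes $n^{3/2}\mathrm{poly}(d)$ time.

For a vector $x$ of the second set, query every index with a marker followed by the codes of the bits of $x$. There is a match exactly when the group has a vector orthogonal to $x$. All queries together take $n^{2-\gamma(1-\delta)}\mathrm{poly}(d)$ time.
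\end{proof}

\subsection{The sum of the exponents}

The next construction lets each shift compute one entry of a matrix product. This idea comes from Indyk's reduction to Hamming distances (see~\cite{CJVX}).

\begin{lemma}\label{lem:bmm}
From $s\times s$ Boolean matrices $A$ and $B$ one can separately construct a founder graph $G_A$ and a string $Q_B$, in time and size $\tO(s^2)$, such that the matches of $Q_B$ in $G_A$ correspond bijectively to the zero entries of the Boolean product $AB$.
\end{lemma}
\begin{proof}
Matrix indices range over $[0,s)$. A \emph{cell} with value $v\in[0,s]$ is a marker followed by the codes of the $w=\lceil\log_2(s+1)\rceil$ bits of $v$. String $Q_B$ has $s^2$ cells. Cell $ks+j$ has value $j+1$ if $B[j,k]=1$, and value $0$ otherwise.

Graph $G_A$ has $2s^2-1$ cells, each beginning with a block that holds only the marker. Let $F=s(s-1)$. For $0\le t\le2s-2$, cell $F+t$ \emph{forbids} the values $j+1$ for which $0\le t-j<s$ and $A[t-j,j]=1$. It continues with a single block, which holds the encodings of all values that it does not forbid. Every other cell continues with $w$ blocks $\{\mathtt{0000},\mathtt{0100}\}$ and forbids nothing. The graph has $O(s^2w)$ edges and letters.

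Measured in cells, the possible shifts are $0,\dots,s^2-1$. Each is uniquely of the form $F+i-ks$ with $i,k\in[0,s)$. This shift places cell $k's+j$ of $Q_B$ on cell $F+t$, where $t-j=i+(k'-k)s$. The latter lies in $[0,s)$ exactly when $k'=k$. So the shift fails exactly when $A[i,j]=B[j,k]=1$ for some $j$.
\end{proof}

\begin{theorem}\label{thm:bmm}
Under the BMM Hypothesis, non-elastic founder graphs have no combinatorial counting or listing $(\delta,\beta)$-index with $\delta+\beta<3/2$. This holds even for binary labels of logarithmic length and fully connected consecutive blocks.
\end{theorem}
\begin{proof}
Let $M$ be the adjacency matrix of an $n$-vertex graph. Split its vertices into groups of size $s=\lceil n^{1/(2\alpha)}\rceil$, adding isolated vertices if necessary. For groups $I,J,K$, consider the Boolean product
\[
\begin{pmatrix}M_{IJ}&\mathrm{Id}\end{pmatrix}
\begin{pmatrix}M_{JK}\\ \neg M_{IK}\end{pmatrix}
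=M_{IJ}M_{JK}\vee\neg M_{IK}.
\]
Its zeros are the edges in $I\times K$ that form no triangle with a vertex of $J$. Hence a triangle in $I\times J\times K$ exists exactly when the product has fewer zeros than $M_{IK}$ has ones. Padding both matrices with zeros to size $2s\times2s$ adds exactly $3s^2$ zeros to the product.

The left matrix depends only on $(I,J)$. By Lemma~\ref{lem:bmm}, we need $O((n/s)^2)$ indexes and $O((n/s)^3)$ queries, each with $O(s^2)$ matches. The total time is
\[
\tO\Bigl((n/s)^2s^{2\alpha}+(n/s)^3\bigl(s^2+s^{2(\delta+\beta)}\bigr)\Bigr)=n^{3-\Omega(1)}.\qedhere
\]
\end{proof}

Taking $s=n$ in this proof also rules out combinatorial algorithms that list the matches in a generalized degenerate string in $O(Nq^{1/2-\epsilon})$ time. In this sense the algorithm of~\cite{Gabory} is optimal.

\section{Connection to Hamming distances}\label{sec:ham}

The word ``combinatorial'' cannot be removed from Theorem~\ref{thm:bmm}. To show this we use the following recent result, on which no earlier section depends \cite[Theorem~1.1]{Ham}: \emph{there is a constant $\epsilon_0>0$ such that the Hamming distances between a pattern and all equally long fragments of a text of length $k$ can be computed deterministically in $O(k^{3/2-\epsilon_0})$ time.} We may assume $\epsilon_0\le1/2$. Our reduction uses the standard device of shifting each letter class at random (cf.~\cite{CJVX}).

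\begin{lemma}\label{lem:ham}
Suppose the positions of $Q$ are ordered so that the occurrences of each $\ell(e)$, $e\in E_W$, form a given interval $I_e$. Then all values $h(c)$ in the window can be computed in expected $\tO((m+q)q^{1/2-\epsilon_0})$ time.
\end{lemma}
\begin{proof}
Partition each $I_e$ into dyadic intervals, at most two of each size, and treat the $O(\log q)$ sizes separately. Regard the dyadic intervals of the current size as letters. A position $i$ lying in interval $\chi$ gives a pattern item $(i,\chi)$. An edge $e$ using $\chi$ gives a text item $(x(e),\chi)$. The text items are distinct, since the edges of one layer have disjoint intervals. For each $c$ we must count the pairs of items $(i,\chi)$, $(y,\chi)$ with $y-i=c$.

Split the text items into $O(1+m/q)$ batches of at most $q$. For one batch, add an independent uniform offset from $[0,q)$ for each letter to all its pattern and text items. This preserves the differences being counted. On each side, the number of items at a given position is a sum of independent indicators with total mean at most $1$. By the Chernoff bound, all these numbers are $O(\log q)$ with probability at least $1/2$, and we resample until they are.

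The items now fit into $O(\log q)$ patterns of length $2q$ and $O(\log q)$ texts of length $3q$. Fill the empty positions with one fresh letter in the patterns and another in the texts. The Hamming distances of all pattern and text pairs give the required counts.
\end{proof}

\begin{theorem}\label{thm:alg}
Non-elastic founder graphs can be indexed in expected polynomial time for listing and counting queries in expected time $O(q)+\tO(|E|\,q^{1/2-\epsilon_0/3})$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:sparse} for windows with $m\le q^{1-2\epsilon_0/3}$. For the others, use Lemma~\ref{lem:ham} with the order from Lemma~\ref{lem:dense}. In both cases the cost is $\tO(m\,q^{1/2-\epsilon_0/3})$.
\end{proof}

\begin{corollary}\label{cor:online}
Without an index, $\Occ(Q)$ can be computed in expected $\tO((N+|E|)\,q^{1/2-\epsilon_0})$ time, for $q\le n$.
\end{corollary}
\begin{proof}
Build suffix arrays with longest common extension queries for $Q$, the node labels, and their reverses. Order the positions of $Q$ by their suffixes, and find each $I_e$ by binary search. Applying Lemma~\ref{lem:ham} to all $O(n/q)$ windows gives every $h(c)$ within the bound, as $n\le N$.

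The test for an end layer asks for an edge $(u,v)$ such that $\ell(u)$ ends with one given fragment of $Q$ and $\ell(v)$ starts with another. This is a range emptiness query on the colexicographic and lexicographic ranks of the labels, and it takes polylogarithmic time per shift. Matches inside a single block are found by ordinary string matching in $O(N)$ time.
\end{proof}

\section{Discussion}\label{sec:disc}

Corollary~\ref{cor:region} shows that the quadratic lower bound of~\cite{Equi} depends on elasticity. Together with Theorems~\ref{thm:ov} and~\ref{thm:bmm}, it conditionally classifies all pairs $(\delta,\beta)$ for combinatorial counting and listing, except those with $\delta\ge1$ on the line $\delta+\beta=3/2$.

Three questions remain. First, we have not derived the threshold $3/2$ from the BMM Hypothesis for indexes that only decide whether a match exists. Lemma~\ref{lem:bmm} gives weaker evidence. Applied to groups of $d=n^{1/(2\alpha)}$ vectors, it turns a combinatorial deciding index with $\delta+\beta<3/2$ into a combinatorial $O(n^2d^{1-\epsilon})$ time algorithm for Orthogonal Vectors in dimension $d$. Second, Theorem~\ref{thm:alg} does not determine the best exponents for unrestricted algorithms. Third, the tables (T5) and (T6) have polynomial size of high degree. It would be useful to reach the same query time in near-linear space.

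\end{document}
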